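\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\title[Mahler measure of the Jones polynomial]
{The Mahler measure of the Jones polynomial:\\ two-bridge links and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all two-bridge links whose Jones polynomial has Mahler measure one.
There are exactly five, with $2$, $4$, $6$, $8$ and $14$ crossings.
For every other two-bridge link we bound the Mahler measure from below
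in terms of the twist number and the crossing number.
The logarithm of the Mahler measure grows linearly with the hyperbolic volume
when the twist regions have bounded average length, and also when all of them are long.
The proofs rest on a Pl\"ucker relation between left and right $q$-rationals,
which keeps the zeros of the Jones polynomial off one third of the unit circle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The hyperbolic volume of an alternating link is comparable to its twist number~\cite{Lac}.
The Mahler measure of the Jones polynomial shares several properties with the volume.
It converges under repeated twisting~\cite{CK1},
and it is bounded on diagrams of bounded twist number~\cite{SSW}.
Thus an alternating link of small volume has a Jones polynomial of small Mahler measure.

These results leave the converse open.
\begin{enumerate}
\item[(A)]
Which prime alternating links have a Jones polynomial of Mahler measure one?
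Are there only finitely many?
\item[(B)]
Does large volume force large Mahler measure for hyperbolic alternating links?
\end{enumerate}
Champanerkar and Kofman~\cite{CK2} proved that an infinite family in~(A)
would have unbounded volume, so the two questions are closely linked.

In this paper we solve problem~(A) completely for two-bridge links,
and we answer~(B) affirmatively, with the optimal order of growth,
for two large classes of two-bridge links.
We do not settle either question for general alternating links.
Question~(B) also remains open for some two-bridge links, described in Section~\ref{QuestSec}.

\subsection*{The Mahler measure.}
For a nonzero polynomial $f$, put
$$
m(f)=\frac1{2\pi}\int_0^{2\pi}\log|f(e^{i\theta})|\,d\theta,
\qquad
M(f)=e^{m(f)}.
$$
If $f$ is monic, then $M(f)$ is the product of $\max(1,|\alpha|)$ over its roots~$\alpha$.
Multiplication by a monomial does not change $M(f)$.
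Hence $M(V_K)$ is defined for the Jones polynomial $V_K(t)$ of a link~$K$,
and it does not depend on the orientation of~$K$.
By Kronecker's theorem, $M(V_K)=1$ if and only if $V_K$ is, up to sign and a monomial,
a product of cyclotomic polynomials~$\Phi_d$.

\subsection*{Two-bridge links.}
We use the word ``link'' for knots as well, and we exclude the unknot and the unlink.
Two-bridge links $K(r/s)$ are indexed by coprime integers $r>s\geq1$.
Replacing $s$ by $r-s$ gives the mirror image and preserves $M(V_K)$.
We therefore always assume that $r/s\geq2$, and write
\begin{equation}
\label{CFEq}
\frac rs=[a_1,\ldots,a_\tau]
=a_1+\cfrac{1}{a_2+\cfrac{1}{\ddots+\cfrac1{a_\tau}}},
\qquad
a_i\geq1,\quad a_1,a_\tau\geq2.
\end{equation}
The standard alternating diagram has $\tau$ twist regions, of lengths $a_1,\ldots,a_\tau$.
We call $\tau$ the twist number. The crossing number is
$$
n=a_1+\cdots+a_\tau.
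$$

\subsection*{Mahler measure one.}
Our first result is the following classification.

\begin{thm}
\label{ClassThm}
A two-bridge link satisfies $M(V_K)=1$ if and only if it appears in the following table,
where $V_K$ is given up to sign and a monomial.
\begin{center}
\begin{tabular}{lllrl}
\toprule
$r/s$ & continued fraction & link & $n$ & $V_K(t)$\\
\midrule
$2/1$ & $[2]$ & Hopf link & $2$ & $\Phi_4$\\
$5/2$ & $[2,2]$ & $4_1$ & $4$ & $\Phi_{10}$\\
$10/3$ & $[3,3]$ & $6^2_2$ & $6$ & $\Phi_4\Phi_{10}$\\
$25/7$ & $[3,1,1,3]$ & $8_9$ & $8$ & $\Phi_{10}^2$\\
$250/57$ & $[4,2,1,1,2,4]$ & two components & $14$ & $\Phi_4\Phi_{10}^3$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

In particular, $4_1$ and $8_9$ are the only two-bridge knots with a cyclotomic Jones polynomial.
The proof involves no computer search.

\subsection*{Growth with the twist number.}
The next bound holds for all the remaining two-bridge links.

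\begin{thm}
\label{AvThm}
There is an absolute constant $c>0$ such that every two-bridge link
not listed in Theorem~\ref{ClassThm} satisfies
$$
\log M(V_K)\;\geq\;c\,\frac{\tau^2}{n\,\log^4(2n/\tau)}.
$$
\end{thm}

The right-hand side is of order $\tau$ when the average length $n/\tau$ of a twist region is bounded.
It becomes small when the twist regions are very long.
In that range, a different argument gives the following.

\begin{thm}
\label{LongThm}
For every $\kappa\in(0,1]$ there exist $A>0$ and $c>0$ with the following property.
If $\min(a_i,a_{i+1})\geq A$ for at least $\kappa\tau$ indices~$i$, then
$$
\log M(V_K)\;\geq\;c\,\tau-1.
$$
\end{thm}

No upper bound and no independence assumption is imposed on the numbers~$a_i$.
A linear bound is optimal up to the constant, since $M(V_K)\leq3\cdot4^\tau$; see Lemma~\ref{BasicLem}.

\subsection*{Relation to the volume.}
The link $K(r/s)$ is hyperbolic exactly when $\tau\geq2$.
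In this case, by~\cite[Appendix~B]{GF},
$$
2v_3\,\tau-2.7066<\vol(S^3\setminus K)<2v_8\,(\tau-1),
$$
where $v_3\approx1.015$ and $v_8\approx3.664$ are the volumes
of the regular ideal tetrahedron and octahedron.
Theorem~\ref{AvThm}, and Theorem~\ref{LongThm} with $\kappa=\frac12$, thus have the following consequence.

\begin{cor}
\label{VolCor}
(i)
For every $B$ there is a constant $C_B$ such that
$$
C_B^{-1}\log M(V_K)\leq\vol(S^3\setminus K)\leq C_B\log M(V_K)
$$
for all hyperbolic two-bridge links with $n\leq B\tau$,
except the four hyperbolic links of Theorem~\ref{ClassThm}.

(ii)
There are absolute constants $A_0$ and $C$ such that
$$
C^{-1}\log M(V_K)\leq\vol(S^3\setminus K)\leq C\bigl(1+\log M(V_K)\bigr)
$$
for all hyperbolic two-bridge links with $a_i\geq A_0$ for every~$i$.
\end{cor}

\subsection*{Comparison with earlier work.}
Dasbach and Lin~\cite{DL} recover the twist number of an alternating knot
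from two coefficients of~$V_K$.
Large coefficients do not imply a large Mahler measure, as the polynomials $\Phi_{10}^k$ show.
These are the Jones polynomials of connected sums of figure-eight knots,
so primeness is needed in~(A).
Alternation is needed too.
Kanenobu~\cite{Kan} found infinitely many knots with Jones polynomial $V_{4_1}^2$, among them~$8_9$,
and Mroczkowski~\cite{Mro} constructed prime knots with cyclotomic Jones polynomials of unbounded degree.
For the Alexander polynomial, the answer to~(B) is negative~\cite{SSW}.

The Jones polynomial of a two-bridge link is expressed through
the $q$-rationals of Morier-Genoud and Ovsienko~\cite{LS,MGO}.
It is the numerator of a left $q$-rational in the sense of~\cite{BBL}.
For the original, or right, $q$-rationals, the analogue of~(A) was studied by
Evans, Veselov and Winn~\cite{EVW}.
They found infinite families of solutions, in contrast with Theorem~\ref{ClassThm}.
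For specializations at roots of unity and for cyclotomic factors of denominators, see~\cite{BRY,Miy}.

Three of our tools are known, and we include short proofs for completeness.
Proposition~\ref{PlProp} is a form of Squier's unitarity of the Burau representation~\cite{Squ}.
We derive it from the Pl\"ucker relation underlying the mixed $q$-cross-ratios of~\cite{Ovs}.
Lemma~\ref{PalLem} is one direction of a palindromicity criterion of Ren and Yanagawa~\cite{RY}.
Lemma~\ref{EnLem} is a version of the quantitative equidistribution
of algebraic numbers of small height~\cite{Mig,Bil,FRL}.

\subsection*{Organization.}
Section~\ref{BackSec} recalls the matrix formula for the Jones polynomial,
and Section~\ref{ExSec} computes the five cyclotomic examples.
The Pl\"ucker relation and the zero-free arc appear in Section~\ref{PlSec}.
Theorems~\ref{ClassThm}, \ref{AvThm} and~\ref{LongThm} are proved in
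Sections~\ref{ClassSec}, \ref{AvSec} and~\ref{LongSec}, respectively.
Section~\ref{QuestSec} describes what remains open.

\section{Background on $q$-rationals and Jones polynomials}\label{BackSec}

\subsection{The matrix formula}

Consider the matrices
$$
T_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},
\qquad
L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
$$
Given the expansion~\eqref{CFEq}, define $R,S\in\Z[q]$ by
\begin{equation}
\label{WordEq}
\begin{pmatrix}R\\S\end{pmatrix}
=T_q^{a_1}L_q^{a_2}T_q^{a_3}\cdots Z_q^{a_\tau-1}\begin{pmatrix}1\\1\end{pmatrix},
\end{equation}
where $Z=T$ for odd $\tau$ and $Z=L$ for even~$\tau$.
For $\tau=1$ the word is $T_q^{a_1-1}$.
The word has $n-1$ letters, grouped into $\tau$ nonempty blocks, and its leftmost letter is~$T_q$.
One has $R(1)=r$ and $S(1)=s$, and $R/S$ is the $q$-rational $[r/s]_q$.
Put
\begin{equation}
\label{JEq}
J(q)=qR(q)+(1-q)S(q).
\end{equation}

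We use the following theorem; see~\cite[Appendix~A]{MGO} and~\cite{LS}.
For a suitable convention on mirror images and some $j\in\Z$,
$$
V_{K(r/s)}(t)=\pm\,t^{j/2}J(-t^{-1}).
$$
Hence $M(V_K)=M(J)$, and we work with $J$ from now on.
The change of variable preserves $\Phi_4$ and exchanges $\Phi_5$ and~$\Phi_{10}$.

\subsection{Elementary properties}

\begin{lem}
\label{BasicLem}
(i) The polynomial $J$ is monic of degree $n$, and $J(0)=1$, $J(1)=r$.

(ii) The coefficient of $q$ in $J$ is $\lfloor\tau/2\rfloor$.

(iii) One has $J(\frac12)\geq\frac12\left(\frac32\right)^{\lfloor\tau/2\rfloor}$.

(iv) On the unit circle, $|J(q)|\leq3\,(4/|1-q|)^\tau$. In particular, $M(J)\leq3\cdot4^\tau$.
\end{lem}

\begin{proof}
Apply the letters of~\eqref{WordEq} one at a time. They act by
$$
T_q:(R,S)\mapsto(qR+S,\,S),
\qquad
L_q:(R,S)\mapsto(qR,\,qR+S).
$$

(i)
After $j$ letters, $R$ is monic of degree $j$, while $\deg S\leq j$ and $S(0)=1$.
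The last letter applied is $T_q$, so in the end $\deg R=n-1$ and $\deg S\leq n-2$.
The claim follows from~\eqref{JEq}.

(ii)
The value $R(0)$ is $1$ at the start and after each $T_q$, and it is $0$ after each~$L_q$.
Therefore each block of $L_q$'s increases $S'(0)$ by exactly~$1$.
There are $\lfloor\tau/2\rfloor$ such blocks, and $J'(0)=R(0)+S'(0)-S(0)=S'(0)$.

(iii)
At $q=\frac12$, both coordinates are positive and $S$ never decreases.
Moreover, $R\geq S$ at the start and after each~$T_q$.
Hence each block of $L_q$'s multiplies $S$ by at least~$\frac32$. Finally, $J\geq S/2$.

(iv)
The off-diagonal entries of $T_q^a$ and $L_q^a$ are $0$, $\frac{1-q^a}{1-q}$ and $q\frac{1-q^a}{1-q}$.
For $|q|=1$, each block thus multiplies $\max(|R|,|S|)$ by at most $4/|1-q|$.
It remains to use $|J|\leq|R|+2|S|$ and $M(1-q)=1$.
\end{proof}

\section{The five cyclotomic examples}\label{ExSec}

We write $(c_0,c_1,\ldots)$ for the polynomial $c_0+c_1q+\cdots$.

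\subsection{Small fractions}

Formulas~\eqref{WordEq} and~\eqref{JEq} give the following.
\begin{center}
\begin{tabular}{llll}
\toprule
$r/s$ & $R$ & $S$ & $J$\\
\midrule
$2/1$ & $(1,1)$ & $(1)$ & $(1,0,1)=\Phi_4$\\
$5/2$ & $(1,2,1,1)$ & $(1,1)$ & $(1,1,1,1,1)=\Phi_5$\\
$10/3$ & $(1,2,3,2,1,1)$ & $(1,1,1)$ & $(1,1,2,2,2,1,1)=\Phi_4\Phi_5$\\
$25/7$ & $(1,3,5,5,5,3,2,1)$ & $(1,2,2,1,1)$ & $(1,2,3,4,5,4,3,2,1)=\Phi_5^2$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The fraction $250/57$}

Here the word is $T_q^4L_q^2T_qL_qT_q^2L_q^3$.
Applying its blocks from right to left, we obtain
\begin{center}
\begin{tabular}{lll}
\toprule
block & $R$ & $S$\\
\midrule
$L_q^3$ & $(0,0,0,1)$ & $(1,1,1,1)$\\
$T_q^2$ & $(1,2,2,2,1,1)$ & $(1,1,1,1)$\\
$L_q$ & $(0,1,2,2,2,1,1)$ & $(1,2,3,3,2,1,1)$\\
$T_q$ & $(1,2,4,5,4,3,2,1)$ & $(1,2,3,3,2,1,1)$\\
$L_q^2$ & $(0,0,1,2,4,5,4,3,2,1)$ & $(1,3,6,9,11,10,8,5,3,1)$\\
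$T_q^4$ & $(1,4,10,19,29,36,39,36,30,22,13,7,3,1)$ & $(1,3,6,9,11,10,8,5,3,1)$\\
\bottomrule
\end{tabular}
\end{center}
Therefore
$$
J=(1,3,7,13,21,28,34,36,34,28,21,13,7,3,1).
$$
Since $\Phi_5^3=(1,3,6,10,15,18,19,18,15,10,6,3,1)$, this is $(1+q^2)\Phi_5^3$.

These computations prove the ``if'' part of Theorem~\ref{ClassThm}.

\section{The Pl\"ucker relation and the zero-free arc}\label{PlSec}

Throughout, we use the notation
$$
w=q+q^{-1},
\qquad\qquad
\overline f(q)=f(q^{-1}).
$$
If $f$ has real coefficients, then $f\overline f=|f|^2$ on the unit circle.

\subsection{A quadratic identity}

\begin{prop}
\label{PlProp}
One has
\begin{equation}
\label{MainEq}
J\,\overline J=(2-w)+(w-1)\,R\,\overline R.
\end{equation}
\end{prop}

\begin{proof}
For $v\in\Z[q^{\pm1}]^2$, define
$$
v^\flat=G\,\overline v,
\qquad
G=\begin{pmatrix}1&q-1\\1-q&q\end{pmatrix},
\qquad
\det G=q^2-q+1.
$$
This is Thomas's transition map from right to left $q$-rationals~\cite{Tho}.
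Matrix multiplication gives
$$
G\,T_{q^{-1}}=q^{-1}T_q\,G,
\qquad
G\,L_{q^{-1}}=q^{-1}L_q\,G.
$$
Since $\det T_q=\det L_q=q$, the determinant $\det(v,v^\flat)$
does not change when $v$ is replaced by $T_qv$ or~$L_qv$.

Now consider the four column vectors
$$
v_1=(R,S),\qquad v_2=v_1^\flat,\qquad v_3=(0,1),\qquad v_4=v_3^\flat=(q-1,q),
$$
and put $\Delta_{ij}=\det(v_i,v_j)$.
As $T_qv_3=(1,1)$, the vector $v_1$ is obtained from $v_3$ by a word in $T_q$ and~$L_q$.
Hence $\Delta_{12}=\Delta_{34}=1-q$.
The other four determinants are
$$
\Delta_{13}=R,\qquad
\Delta_{24}=(q^2-q+1)\overline R,\qquad
\Delta_{14}=J,\qquad
\Delta_{23}=\overline R+(q-1)\overline S=q\overline J.
$$
The Pl\"ucker relation $\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$,
divided by~$q$, is~\eqref{MainEq}.
\end{proof}

The factor $w-1$ changes sign on the unit circle at $q=e^{\pm i\pi/3}$,
and $2-w=|1-q|^2$ there and everywhere else on the circle.
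We obtain two opposite inequalities.

\begin{cor}
\label{ArcCor}
Let $q=e^{i\theta}$ with $|\theta|\leq\pi$.

(i) If $|\theta|\leq\pi/3$, then $|J(q)|\geq|1-q|$ and $J(q)\neq0$.

(ii) If $|\theta|\geq\pi/3$, then $|J(q)|^2\leq2-w\leq4$.
\end{cor}

At $\theta=0$, the nonvanishing follows from $J(1)=r$.

\subsection{Cyclotomic factors}

\begin{prop}
\label{CycProp}
One has $J=\Phi_4^a\,\Phi_5^b\,g$, where $a\in\{0,1\}$, $b\geq0$,
and $g\in\Z[q]$ is a monic polynomial with $g(0)=1$ and no cyclotomic factor.
\end{prop}

\begin{proof}
Suppose that $\Phi_d$ divides $J$, so that $J$ vanishes at $q=e^{2\pi i/d}$.
By Corollary~\ref{ArcCor}(i), $d\in\{2,3,4,5\}$.
At this value of~$q$, identity~\eqref{MainEq} gives
$$
R\,\overline R=\frac{2-w}{1-w}.
$$
The left-hand side is an algebraic integer.
The right-hand side is $\frac43$ for $d=2$ and $\frac32$ for $d=3$.
Thus $d\in\{4,5\}$.
Finally, $|J(-1)|=2^a|g(-1)|\leq2$ by Corollary~\ref{ArcCor}(ii),
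and $g(-1)$ is a nonzero integer. Hence $a\leq1$.
\end{proof}

\section{Two-bridge links of Mahler measure one}\label{ClassSec}

\subsection{The first derivative at $q=1$}

A product of $\Phi_4$'s and $\Phi_5$'s is palindromic.
We first show that this nearly determines~$s$.

\begin{lem}
\label{PalLem}
If $J(q)=q^nJ(q^{-1})$, then $s^2\equiv-1\pmod r$.
\end{lem}

\begin{proof}
Let $N_q$ be the word in~\eqref{WordEq} multiplied on the right by~$L_q$.
It has $n$ letters, and its first column is $(qR,qS)$. Write
$$
N_1=\begin{pmatrix}r&r'\\s&s'\end{pmatrix},
\qquad
Y=\frac14\begin{pmatrix}-1&2\\-2&1\end{pmatrix}.
$$
Put $q=e^h$. For both $Z=T$ and $Z=L$, direct computation gives
$$
e^{-h/2}Z_q=Z_1+h\,(YZ_1-Z_1Y)+O(h^2).
$$
Taking the product of $n$ such expansions, we get
$$
e^{-nh/2}N_q=N_1+h\,(YN_1-N_1Y)+O(h^2).
$$
The upper left entry of $YN_1-N_1Y$ is $(s+r')/2$, and $(1-q)S=-hs+O(h^2)$. Hence
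$$
e^{-nh/2}J(e^h)=r+\frac{r'-s}{2}\,h+O(h^2).
$$
By hypothesis, the left-hand side is even in~$h$.
Therefore $r'=s$, and $1=\det N_1=rs'-s^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{ClassThm}}

Assume that $M(J)=1$.
By Kronecker's theorem and Proposition~\ref{CycProp}, $J=\Phi_4^a\Phi_5^b$ with $a\in\{0,1\}$.
On the unit circle, $|\Phi_4|=|w|$ and $|\Phi_5|=|w^2+w-1|$.
Corollary~\ref{ArcCor}(ii) becomes
$$
w^{2a}(w^2+w-1)^{2b}\leq2-w,
\qquad -2\leq w\leq1.
$$
If $a=0$, take $w=-\frac12$. Then $(\frac54)^{2b}\leq\frac52$, so $b\leq2$.
If $a=1$, take $w=-\frac35$. Then $(\frac{31}{25})^{2b}\leq\frac{65}9$,
so $b\leq4$, because $(\frac{31}{25})^{10}>8$.
Consequently,
$$
r=J(1)=2^a5^b\in\{2,\,5,\,10,\,25,\,50,\,250,\,1250\}.
$$

For each of these moduli the group of units is cyclic.
Thus $s^2\equiv-1\pmod r$ has at most one solution with $1\leq s\leq r/2$.
By Lemma~\ref{PalLem}, the fraction $r/s$ is one of
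$$
\frac21,\quad\frac52,\quad\frac{10}3,\quad\frac{25}7,\quad
\frac{50}7,\quad\frac{250}{57},\quad\frac{1250}{443}.
$$
(Note that $57^2+1=13\cdot250$ and $443^2+1=157\cdot1250$.)

Two of these are excluded by Lemma~\ref{BasicLem}.
For $50/7=[7,7]$ the degree of $J$ is $14$, whereas $\Phi_4\Phi_5^2$ has degree~$10$. For
$$
\frac{1250}{443}=[2,1,4,1,1,1,1,4,1,2]
$$
the coefficient of $q$ in $J$ is $5$, whereas in $\Phi_4\Phi_5^4$ it is~$4$.
The other five fractions were treated in Section~\ref{ExSec}.
This completes the proof. \qed

\section{Small Mahler measure and equidistribution}\label{AvSec}

For a real $C^2$ function $\varphi$ on the unit circle and a nonzero polynomial~$f$, put
$$
\langle\varphi,f\rangle=\frac1{2\pi}\int_0^{2\pi}\varphi(\theta)\log|f(e^{i\theta})|\,d\theta.
$$
This quantity is additive with respect to products of polynomials.

\subsection{An estimate for irreducible polynomials}

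\begin{lem}
\label{EnLem}
For every $\varphi$ there is a constant $C_\varphi$ such that
every monic irreducible $f\in\Z[q]$ of degree $d\geq1$ satisfies
$$
|\langle\varphi,f\rangle|\leq C_\varphi\left(m(f)+\sqrt{d\,\bigl(m(f)+\log2d\bigr)}\right).
$$
\end{lem}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_d$ be the roots of~$f$.
Let $\beta_j=\alpha_j$ if $|\alpha_j|\leq1$, and $\beta_j=\alpha_j/|\alpha_j|^2$ otherwise.
In this proof a bar denotes complex conjugation. Put
$$
\sigma_k=\sum_j\beta_j^k,
\qquad
z_{ij}=\beta_i\overline{\beta_j}.
$$
For $i\neq j$ we have
$$
|\alpha_i-\alpha_j|\leq\max(1,|\alpha_i|)\,\max(1,|\alpha_j|)\,|1-z_{ij}|.
$$
Indeed, this is an equality if exactly one of the two roots lies outside the closed unit disc.
Otherwise it reduces to $|\beta_i-\beta_j|\leq|1-\beta_i\overline{\beta_j}|$.
The discriminant of $f$ is a nonzero integer, so
$$
-\sum_{i\neq j}\log|1-z_{ij}|\leq2(d-1)\,m(f).
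$$
Let $\rho=d/(d+1)$. For $|z|\leq1$ one has
$|1-\rho z|^2-\rho|1-z|^2=(1-\rho)(1-\rho|z|^2)\geq0$.
We use this for $i\neq j$, and $|1-\rho z_{ii}|\geq1-\rho$ on the diagonal. This gives
$$
\sum_{k\geq1}\frac{\rho^k|\sigma_k|^2}{k}
=-\sum_{i,j}\log|1-\rho z_{ij}|
\leq2d\,m(f)+\frac d2+d\log(d+1).
$$
Since $\rho^k\geq e^{-1}$ for $k\leq d$, it follows that
\begin{equation}
\label{EnEq}
\sum_{k\leq d}\frac{|\sigma_k|^2}{k}\leq2e\,d\,\bigl(m(f)+\log2d\bigr).
\end{equation}

On the other hand, $|e^{i\theta}-\alpha_j|=\max(1,|\alpha_j|)\,|1-\beta_je^{-i\theta}|$.
Expanding the logarithm in a Fourier series, we obtain
$$
\langle\varphi,f\rangle=\widehat\varphi(0)\,m(f)
-\operatorname{Re}\sum_{k\geq1}\frac{\sigma_k\,\widehat\varphi(k)}{k},
$$
where $\widehat\varphi(k)=O(k^{-2})$.
The terms with $k\leq d$ are bounded by~\eqref{EnEq} and the Cauchy--Schwarz inequality.
For $k>d$ we have $|\sigma_k|/k\leq1$, so these terms contribute a constant depending only on~$\varphi$.
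\end{proof}

We also need the following weak form of Dobrowolski's theorem~\cite{Dob}.
There is an absolute constant $c_0>0$ such that
\begin{equation}
\label{DobEq}
m(f)\geq\frac{c_0}{\log^3(2d)}
\end{equation}
for every monic irreducible noncyclotomic $f\in\Z[q]$ of degree $d\geq1$ with $f(0)\neq0$.

\subsection{Proof of Theorem~\ref{AvThm}}

Below, $C_1,C_2,\ldots$ denote absolute constants.
Write $J=\Phi_4^a\Phi_5^bg$ as in Proposition~\ref{CycProp}, and put $m=m(J)=m(g)$.
By Theorem~\ref{ClassThm}, $g$ is not constant.
Factor $g=\prod_if_i$ into monic irreducible polynomials, with repetitions, and set
$$
d_i=\deg f_i,
\qquad
m_i=m(f_i),
\qquad
E=m+\sum_i\sqrt{d_i\,(m_i+\log2d_i)}.
$$
Then $E\geq\sqrt{\log2}$, and Lemma~\ref{EnLem} gives $|\langle\varphi,g\rangle|\leq C_\varphi E$.

\medskip
(a) {\it Bounding the multiplicity~$b$.}
Fix a smooth $\varphi\geq0$ of mean $1$, supported in $\pi/2<\theta<2\pi/3$.
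On this arc $-1<w<0$, so $|\Phi_5|=1-w-w^2>1$.
Hence $\langle\varphi,\Phi_5\rangle>0$.
By Corollary~\ref{ArcCor}(ii),
$$
a\,\langle\varphi,\Phi_4\rangle+b\,\langle\varphi,\Phi_5\rangle+\langle\varphi,g\rangle
=\langle\varphi,J\rangle\leq\log2.
$$
Since $a\leq1$, we conclude that $b\leq C_1E$.

\medskip
(b) {\it Bounding the twist number.}
Let $P$ be the Poisson kernel of the unit disc at the point~$\frac12$.
The function $\log|J|$ is subharmonic, so
$$
\log J(\tfrac12)\leq\langle P,J\rangle
=a\,\langle P,\Phi_4\rangle+b\,\langle P,\Phi_5\rangle+\langle P,g\rangle\leq C_2E.
$$
Together with Lemma~\ref{BasicLem}(iii), this yields
\begin{equation}
\label{TauEq}
\tau\leq C_3E.
\end{equation}

(c) {\it Bounding $E$.}
We have $\sum d_i\leq n$ and $\sum m_i=m$. Hence
$$
E\leq m+\sqrt{nm}+\sum_i\sqrt{d_i\log2d_i}.
$$
Let $D\geq2$.
The function $\log(2x)/x$ decreases for $x\geq2$,
so the factors with $d_i>D$ contribute at most $n\sqrt{\log(2D)/D}$ to the last sum.
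By~\eqref{DobEq}, there are at most $c_0^{-1}m\log^3(2D)$ factors with $d_i\leq D$.
Therefore
\begin{equation}
\label{EEq}
E\leq m+\sqrt{nm}+n\sqrt{\frac{\log2D}{D}}+c_0^{-1}m\sqrt D\,\log^{7/2}(2D).
\end{equation}

Put $\lambda=2n/\tau\geq2$ and $D=H\lambda^2\log\lambda$, where $H\geq1$.
The third term of~\eqref{EEq} equals
$$
\frac\tau2\sqrt{\frac{\log2D}{H\log\lambda}}
\;\leq\;\frac\tau2\sqrt{\frac{3+\log_2(2H)}{H}}.
$$
Fix the absolute constant $H$ so that this is at most $\tau/(2C_3)$.
Then~\eqref{TauEq} and~\eqref{EEq} imply
$$
\tau\leq C_4\left(\sqrt{nm}+m\,\lambda\log^4\lambda\right).
$$
One of the two terms in parentheses is at least $\tau/(2C_4)$.
In both cases $m\geq\tau/(C_5\,\lambda\log^4\lambda)$, which is the required inequality. \qed

\section{Long twist regions}\label{LongSec}

We show that $J$ is exponentially small at points of the disc close to $\zeta=e^{i\pi/3}$.
On the neighbouring zero-free arc, however, it is bounded from below.
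The difference between the two estimates is accounted for by the Mahler measure.

Fix $\kappa\in(0,1]$, and put
$$
\varepsilon=\frac{\kappa}{20},
\qquad
\delta=\varepsilon^2.
$$

\subsection{An upper bound inside the disc}

\begin{lem}
\label{SmallLem}
Suppose that $\min(a_i,a_{i+1})\geq A$ for at least $\kappa\tau$ indices~$i$.
If $|q|\leq1$, $|q-\zeta|\leq2\delta$ and $|q|^{A-1}\leq\varepsilon$, then
$$
|J(q)|\leq e^{-\kappa\tau/4}.
$$
\end{lem}

\begin{proof}
For an arbitrary vector $(R,S)$, consider the linear forms
$$
X=(q-1)R+S,
\qquad
J=qR+(1-q)S.
$$
The coordinates $(X,S)$ diagonalize $T_q$, and the coordinates $(J,R)$ diagonalize~$L_q$:
$$
T_q:(X,S)\mapsto(qX,S),
\qquad
L_q:(J,R)\mapsto(J,qR).
$$
With $\Phi_6=q^2-q+1$, the changes of coordinates are
$$
X=\frac{J-\Phi_6R}{1-q},\quad S=\frac{J-qR}{1-q},
\qquad\qquad
J=\frac{qX-\Phi_6S}{q-1},\quad R=\frac{X-S}{q-1}.
$$

While a block of $T_q$'s is applied, we record the pair $(x,y)=(|X|,\varepsilon|S|)$.
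While a block of $L_q$'s is applied, we record $(x,y)=(|J|,\varepsilon|R|)$.
We call $\max(x,y)$ the size.
The block $T_q^a$ multiplies $x$ by $|q|^a$ and fixes~$y$.
The block $L_q^a$ fixes $x$ and multiplies $y$ by~$|q|^a$.
Thus no block increases the size.

Our assumptions give $|\Phi_6(q)|\leq4\varepsilon^2$ and $|1-q|\geq1-2\delta$.
Hence both changes of coordinates replace $(x,y)$ by a pair $(x',y')$ with
$$
x'\leq\gamma\,(x+4\varepsilon y),
\qquad
y'\leq\gamma\,(\varepsilon x+y),
\qquad
\gamma=\frac1{1-2\delta}.
$$
In particular, a change of coordinates multiplies the size by at most
$\gamma(1+4\varepsilon)\leq e^{5\varepsilon}$.

Now take two consecutive blocks whose exponents are at least $A-1$,
and suppose that $x,y\leq1$ before they are applied.
Depending on which block acts first, the successive upper bounds are
\begin{align*}
L_q\hbox{ first:}&\quad
(1,\varepsilon)\;\to\;\gamma\,(1+4\varepsilon^2,\;2\varepsilon)
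\;\to\;\gamma\,(\varepsilon+4\varepsilon^3,\;2\varepsilon),\\
T_q\hbox{ first:}&\quad
(\varepsilon,1)\;\to\;\gamma\,(5\varepsilon,\;1+\varepsilon^2)
\;\to\;\gamma\,(5\varepsilon,\;\varepsilon+\varepsilon^3).
\end{align*}
So such a pair of blocks multiplies the size by at most $6\varepsilon<e^{-1}$.

Among the given indices~$i$, keep those of the more frequent parity.
This yields at least $\kappa\tau/2$ disjoint pairs of blocks of this kind.
The initial vector $(1,1)$ has size at most $1$ in both systems of coordinates.
We change coordinates $\tau$ times, counting a final change to $(J,R)$. Therefore
$$
|J(q)|\leq e^{5\varepsilon\tau}\,e^{-\kappa\tau/2}=e^{-\kappa\tau/4}.
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{LongThm}}

Choose $\rho<1$, and then $A$, both depending only on~$\kappa$, so that
$$
1-\rho\leq\delta,
\qquad
\frac{6\,(1-\rho)}{\sin^2(\delta/2)}\leq\frac\kappa8,
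\qquad
\rho^{A-1}\leq\varepsilon.
$$
Let $U$ be the Poisson integral of the boundary values of $\log|J|$.
It is harmonic in the unit disc, $U(0)=m(J)$, and $U\geq\log|J|$ by subharmonicity.
The mean of $\log|J|$ over the circle $|q|=\rho$ is at least $\log|J(0)|=0$. Hence
\begin{equation}
\label{GreenEq}
m(J)\geq\frac1{2\pi}\int_0^{2\pi}\bigl(U-\log|J|\bigr)(\rho e^{i\theta})\,d\theta,
\end{equation}
and the integrand is nonnegative.

Let $q=\rho e^{i\theta}$ with $\frac\pi3-\delta\leq\theta\leq\frac\pi3-\frac\delta2$.
We bound $U(q)$ from below by splitting the Poisson integral into two parts.

The points $e^{i\theta'}$ with $|\theta'-\theta|\leq\delta/2$ lie on the zero-free arc.
By Corollary~\ref{ArcCor}(i), at these points
$$
|J|\geq|1-e^{i\theta'}|\geq1-2\delta>e^{-1}.
$$
They contribute at least $-1$ to~$U(q)$.

At all other points of the circle, the Poisson kernel satisfies
$$
\frac{1-\rho^2}{|e^{i\theta'}-q|^2}\leq\frac{2(1-\rho)}{\sin^2(\delta/2)}.
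$$
Since $m(J)\geq0$, the mean of the negative part of $\log|J|$ over the unit circle
does not exceed the mean of its positive part.
By Lemma~\ref{BasicLem}(iv), the latter is at most $\log3+\tau\log4\leq3\tau$.
By the choice of~$\rho$, these points contribute at least $-\kappa\tau/8$.

Thus $U(q)\geq-1-\kappa\tau/8$.
Since $|q-\zeta|\leq2\delta$, Lemma~\ref{SmallLem} applies, and
$$
U(q)-\log|J(q)|\geq\frac{\kappa\tau}{8}-1.
$$
This holds for $\theta$ in an interval of length $\delta/2$. By~\eqref{GreenEq},
$$
m(J)\geq\frac{\delta}{4\pi}\left(\frac{\kappa\tau}8-1\right)\geq\frac{\kappa\delta}{32\pi}\,\tau-1,
$$
as claimed. \qed

\section{Further questions}\label{QuestSec}

\subsection{The remaining two-bridge links}

Theorem~\ref{AvThm} shows that $M(V_K)\to\infty$ along every sequence of two-bridge links
with $\tau/(\sqrt n\,\log^2n)\to\infty$.
Theorem~\ref{LongThm} gives the same conclusion when $\tau\to\infty$
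and a fixed proportion of the pairs of adjacent twist regions are sufficiently long.
Neither theorem covers the fractions
$$
[b_1,1,b_2,1,\ldots,1,b_k]
$$
in which the $b_i$ are arbitrary integers larger than~$k$.
Here all the long blocks are powers of the same matrix $T_q$,
so the contraction used in Lemma~\ref{SmallLem} does not occur.

\medskip
\noindent\textbf{Problem.}
Is there an absolute constant $c>0$ such that $\log M(V_K)\geq c\,\tau$
for all two-bridge links other than those of Theorem~\ref{ClassThm}?

\subsection{General alternating links}

All three theorems depend on Corollary~\ref{ArcCor}.
That statement holds because $J$ is a matrix coefficient of an invertible $2\times2$ matrix
preserving a Hermitian form, which is indefinite on one third of the unit circle.
We know of no substitute for this property for other alternating links.
In particular, we do not know whether there are infinitely many prime alternating links with $M(V_K)=1$.

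\end{document}
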